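\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage, microtype, tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\handlepair}[2]{%
  \fill[black!12] (0.3,0) rectangle (4.7,-1.7);
  \draw[black!12,line width=9pt] (1,-0.1)--(1,0) arc (180:0:1)--(3,-0.1);
  \draw[#1] (1,0) arc (180:0:1);
  \draw[white,line width=12pt] (2.134,0.5) arc (150:90:1);
  \draw[black!12,line width=9pt] (2,-0.1)--(2,0) arc (180:0:1)--(4,-0.1);
  \draw[#2] (2,0) arc (180:0:1);
  \fill (2.5,-1.7) circle (2pt);
  \node[below] at (2.5,-1.7) {$*$};}

\title{A Short Proof that the Kauffman Bracket Arc Algebra is Finitely Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bobb, Peifer and Wong that the arc algebra of a genus $g$ surface with $n>1$ punctures is generated by $n(4^g-1)$ simple knots and $\binom n2 4^g$ simple arcs.
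\end{abstract}

\maketitle

The Kauffman bracket skein algebra of a surface, due to Turaev \cite{Tu} and Przytycki \cite{Pr}, is built from framed links in the thickened surface. In order to quantize Penner's decorated Teichm\"uller space \cite{Pe}, Roger and Yang \cite{RY} enlarged it by admitting arcs that end at punctures. The result is known as the \emph{arc algebra}.

Bullock \cite{Bu} found finitely many generators for the skein algebra by simplifying the way a curve runs over the handles of the surface. Bobb, Peifer and Wong \cite{BPW} extended his method to the arc algebra. Their proof is an induction on a triple of complexities, which imports three lemmas from \cite{Bu} and adds diagram computations for the various positions of a curve near a puncture. Karuo, Moon and Wong \cite{KMW} treat a wider class of algebras by clearing the curves out of a disk that carries the punctures and then following Bullock's algorithm. Bloomquist, Karuo and L\^e \cite{BKL} derive an ordered form of finite generation from quantum traces and filtrations, without aiming at a small generating set. For the skein algebra there is also a short argument of Santharoubane \cite{Sa}, but it divides by $A^2-A^{-2}$.

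In this note we reprove the theorem of \cite{BPW}, with the same count and over the same ring, by working with words instead of diagrams. A strand whose height steadily increases is determined by its homotopy class, so it can be recorded by an element of the fundamental group. The main observation is that a certain module, spanned by $4^g$ ordered words, does not change when all of these words are inverted. Inversion reverses the order of the letters, and by switching between the two spanning sets one sees at once that the module contains every word. This replaces Bullock's lemmas, for knots and arcs simultaneously. The punctures are then dealt with by cutting. We use no earlier result on finite generation, and we never need to compute a coefficient.

The model for the argument is the classical fact that every word in several matrices of $\mathrm{SL}_2$ is a combination of ordered square-free words, with traces as coefficients; see \cite{Ho, BH, PS}. There the traces are central, whereas our coefficients are not. Ascending curves and the skein form of the Cayley--Hamilton identity are standard tools, and Chen \cite{Ch} has used reductions of arcs in relative skein modules to study presentations. Our generators are modelled on those of \cite{Bu, BPW}. The idea of pulling a curve across a puncture comes from \cite{BPW}, and the separation of the punctures from the handles appears in \cite{KMW}.

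\section{The arc algebra}

Throughout, $F_{g,n}$ is a closed oriented surface of genus $g$ with punctures $p_1,\dots,p_n$, and $R=\Z[A^{\pm1/2},v_1^{\pm1},\dots,v_n^{\pm1}]$. Following \cite{RY}, consider finite disjoint unions of framed knots and framed arcs in $F_{g,n}\times[0,1]$. The arcs end on the lines $\{p_i\}\times[0,1]$, at distinct points and with framing pointing upward. The arc algebra $\cA(F_{g,n})$ is the $R$-module spanned by the isotopy classes of these curves, modulo four local relations.
\begin{enumerate}
\item A crossing equals $A$ times one of its smoothings plus $A^{-1}$ times the other.
\item If two ends of $L$ lie at consecutive heights over $p_i$, then $v_iL=A^{1/2}L'+A^{-1/2}L''$. Here $L'$ and $L''$ are obtained by joining the two ends into one strand, which passes on one side or the other of $p_i$.
\item A trivial circle equals $-A^2-A^{-2}$.
\item A small circle around a puncture equals $A+A^{-1}$.
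\end{enumerate}
The product $L_1L_2$ places $L_1$ below $L_2$. All we use about the coefficients in (1) and (2) is that they are units of $R$, and we write $\doteq$ for equality up to such a unit. By (1) and (3), a full twist of the framing multiplies a curve by $-A^{\pm3}$. So framings may be ignored up to $\doteq$.

A \emph{simple arc} is an embedded arc in the surface joining two different punctures. A \emph{simple knot} is a simple closed curve that does not bound a disk with at most one puncture. Applying (2) and then (1) as often as possible expresses any curve in terms of diagrams with no crossings and at most one end at each puncture. Such a diagram is the product of its components. Hence simple arcs and simple closed curves generate $\cA(F_{g,n})$.

\begin{thm}[Bobb, Peifer and Wong \cite{BPW}]\label{thm:main}
Let $n>1$. As an $R$-algebra, $\cA(F_{g,n})$ has a generating set consisting of $n(4^g-1)$ simple knots and $\frac{n(n-1)}2\,4^g$ simple arcs.
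\end{thm}

\section{Finite generation}

We fix a model of the surface in Section~\ref{sec:words}. Section~\ref{sec:reduce} deals with the handles. Section~\ref{sec:gens} lists the generators and deals with the punctures.

\subsection{Standard words}\label{sec:words}

Let $D$ be a disk containing all the punctures in its interior, and let $\Sigma$ be the closure of its complement. Draw $\Sigma$ as a rectangle with $2g$ bands attached along the top side and a base point $*$ on the bottom side. The feet of the bands come in $g$ consecutive groups of four. In the $r$th group, number the feet $1,2,3,4$ from left to right. One band joins foot $1$ to foot $3$, and the other joins foot $2$ to foot $4$. Let $a_r$ and $b_r$ be the loops at $*$ that run through these bands, in these directions. These loops generate $G=\pi_1(\Sigma,*)$. The set of \emph{standard words} is
\[
X=\bigl\{\,y_1y_2\cdots y_g \;:\; y_r\in\{1,\,a_r,\,b_r,\,a_rb_r\}\,\bigr\}\subset G .
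\]
It has $4^g$ elements.

A \emph{simple loop} is an embedded loop $s$ in $\Sigma$ that meets $\partial\Sigma$ only at its base point $*$. Pushing it off $*$ gives a simple closed curve $\kappa(s)$. Conversely, given a simple closed curve $\gamma$ in the interior of $\Sigma$, choose an embedded path from $*$ that stops when it first meets $\gamma$. Going out along the path, around $\gamma$, and back alongside the path gives a simple loop $s$, a \emph{lasso}, with $\kappa(s)$ isotopic to $\gamma$.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\handlepair{thick}{thick}
\draw[thick] (1,0)--(2.5,-1.7)--(4,0);
\draw[thick] (2,0) .. controls (2,-0.55) and (3,-0.55) .. (3,0);
\node at (0.7,-0.2) {\tiny 1}; \node at (1.75,-0.2) {\tiny 2};
\node at (3.25,-0.2) {\tiny 3}; \node at (4.3,-0.2) {\tiny 4};
\node at (2.5,-2.7) {$ab$};
\end{scope}
\begin{scope}[xshift=5.8cm]
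\handlepair{thick,dashed}{thick}
\draw[thick] (2,0) .. controls (2,-0.8) and (4,-0.8) .. (4,0);
\draw[thick,dashed] (2.5,-1.7)--(1,0) (3,0)--(3,-0.6);
\node at (2.5,-2.7) {$aba^{-1}$};
\end{scope}
\begin{scope}[xshift=11.6cm]
\handlepair{thick}{thick,dashed}
\draw[thick] (1,0) .. controls (1,-0.8) and (3,-0.8) .. (3,0);
\draw[thick,dashed] (2.5,-1.7)--(4,0) (2,0)--(2,-0.6);
\node at (2.5,-2.7) {$b^{-1}a^{-1}b$};
\end{scope}
\end{tikzpicture}
\caption{A standard word and two lassos in genus one. The dashed paths are traversed out and back.}
\label{fig:loops}
\end{figure}

\begin{lem}\label{lem:simple}
Every standard word $x\neq1$ is represented by a simple loop that leaves $*$ to the left of where it returns. The words $a_rb_ra_r^{-1}$ and $b_r^{-1}a_r^{-1}b_r$ are represented by simple loops whose closed curves are $\kappa(b_r)$ and $\kappa(a_r)$.
\end{lem}

\begin{proof}
The word $x$ uses each band at most once. On the boundary of the rectangle, mark $*$ and the feet that $x$ uses. Each passage of $x$ through the rectangle joins two neighboring marked points, so the passages can be drawn without crossings. The loop starts at the leftmost marked foot and returns from the rightmost one. The other two words are the lassos in Figure~\ref{fig:loops}.
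\end{proof}

\subsection{Reducing words}\label{sec:reduce}

Consider tangles in $\Sigma\times[0,1]$ made of any number of framed knots and one framed strand from $(*,0)$ to $(*,1)$, with a fixed horizontal framing at its ends. Let $\cT$ be the $R$-module spanned by their isotopy classes, modulo relations (1) and (3). Stacking makes $\cT$ an algebra, whose identity is the vertical strand $\{*\}\times[0,1]$. We regard a knot in the interior of $\Sigma$ as an element of $\cT$ by adding this vertical strand to it.

The \emph{ascending lift} of a path $\gamma$ is the strand $t\mapsto(\gamma(t),t)$. It is always embedded, so a homotopy of paths lifts to an isotopy of strands. Thus each $w\in G$ defines an element $[w]\in\cT$ up to a unit, and
\[
[u][w]\doteq[uw],\qquad [1]\doteq 1 .
\]
The following form of the Cayley--Hamilton identity is the only skein computation that we need in $\cT$.

\begin{lem}\label{lem:CH}
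If $s$ is a simple loop and $w\in G$, then there are units $\lambda,\mu\in R$ such that
\[
\kappa(s)\,[w]=\lambda\,[sw]+\mu\,[s^{-1}w].
\]
\end{lem}

\begin{proof}
It suffices to treat $w=1$, and then multiply by $[w]$ on the right. Put $\kappa(s)$ at height $\frac12$, passing close to the vertical strand. Seen from the side, the two form a crossing, to which we apply (1). Each smoothing is a strand that rises to height $\frac12$, goes once around $s$, and rises again. The two smoothings go around in opposite directions. Tilting their horizontal parts turns them into the ascending lifts of $s$ and $s^{-1}$.
\end{proof}

Let $B\subset\cT$ be the subalgebra generated by the $4^g-1$ knots $\kappa(x)$ with $1\ne x\in X$. For $Z\subset G$, write $BZ$ for the left $B$-submodule of $\cT$ generated by the $[z]$ with $z\in Z$. Units have no effect on submodules, so in the next proof we omit the brackets.

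\begin{prop}\label{prop:words}
We have $BX=BX^{-1}$, and this module contains $[w]$ for every $w\in G$.
\end{prop}

\begin{proof}
Both modules contain $1$. For a standard word $x\neq1$, Lemma~\ref{lem:CH} with $s=x$ and $w=1$ gives $x\in BX^{-1}$ and $x^{-1}\in BX$. So the modules are equal; call this module $N$.

It remains to show that $Nh\subset N$ for each letter $h=a_r^{\pm1},b_r^{\pm1}$. For a given $h$, we may check \emph{either} $Xh\subset N$ \emph{or} $X^{-1}h\subset N$. We use induction on $g$. For $g=0$ there is nothing to check.

Let $g=1$, so that $X=\{1,b,a,ab\}$ and $X^{-1}=\{1,a^{-1},b^{-1},b^{-1}a^{-1}\}$. Suppose that $s$ is a simple loop with $\kappa(s)\in B$, and that $N$ contains $w$ and $sw$. Then repeated use of Lemma~\ref{lem:CH} gives $s^mw\in N$ for all $m\in\Z$. By Lemma~\ref{lem:simple}, this applies to
\[
(s,w)=(b,\,1),\quad (aba^{-1},\,a),\quad (a^{-1},\,1),\quad (b^{-1}a^{-1}b,\,b^{-1}).
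\]
Hence $N$ contains $b^m$, $ab^m$, $a^m$ and $b^{-1}a^m$ for all $m$. The first two families include $Xb^{\pm1}$, and the last two include $X^{-1}a^{\pm1}$.

Let $g>1$. Cut the rectangle along a segment from $*$ to a point between the last two groups of feet. This divides $\Sigma$ into surfaces $\Sigma_1$ and $\Sigma_2$ of the same form, with genera $g-1$ and $1$. Let $G_i\subset G$, $X_i\subset X$ and $B_i\subset B$ be the corresponding groups, standard words and subalgebras, so that $X=X_1X_2$. A skein identity over $\Sigma_i$ remains true over $\Sigma$, so induction gives $G_1\subset B_1X_1^{-1}$ and $G_2\subset B_2X_2$. A knot in the interior of one piece slides vertically past any strand in the other. Thus $B_2$ commutes with $X_1$, and $B_1$ commutes with $X_2^{-1}$. Therefore
\begin{align*}
X\,G_2&=X_1G_2\subset X_1B_2X_2=B_2X\subset N,\\
X^{-1}G_1&=X_2^{-1}G_1\subset X_2^{-1}B_1X_1^{-1}=B_1X^{-1}\subset N.
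\end{align*}
Every letter lies in $G_1$ or $G_2$, so this completes the induction.
\end{proof}

\subsection{The generators of $\cA(F_{g,n})$}\label{sec:gens}

Draw embedded paths $e_1,\dots,e_n$ in $D$ from $*$ to the punctures, disjoint except at $*$. In our picture they leave $*$ downward, and we number them and their punctures from left to right. Let $c_k$ be the loop that goes out along $e_k$, circles $p_k$, and returns. The product of all the $c_k$, suitably oriented, is the boundary of $\Sigma$. Hence
\[
\pi=\pi_1(F_{g,n},*)\quad\text{is generated by $G$ and $c_1,\dots,c_{n-1}$.}
\]

For $w\in\pi$, let $\alpha_{ij}(w)\in\cA(F_{g,n})$ be the ascending lift of the path $\bar e_i\,w\,e_j$ from $p_i$ to $p_j$, where $\bar e_i$ is $e_i$ reversed. As before, it is well defined up to a unit. An arc whose diagram has no crossings can be isotoped to be ascending, starting from its lower end. So every such arc is a unit multiple of some $\alpha_{ij}(w)$, even if its two ends lie at the same puncture. If the punctures are different, either end can be made the lower one.

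Let $x\in X$ and $i\le j$. By Lemma~\ref{lem:simple}, the path $\bar e_i\,x\,e_j$ can be pulled apart at $*$ so that it has no crossings; when $i=j$ we use two parallel copies of $e_i$. For $x\ne1$, let $\kappa_i(x)$ be the simple closed curve obtained by dragging the part of $\kappa(x)$ near $*$ along $e_i$ and across $p_i$. Our generators are
\begin{equation}\label{eq:gens}\tag{$\star$}
\begin{aligned}
&\kappa(x),\ \kappa_1(x),\ \dots,\ \kappa_{n-1}(x) &&\text{for } 1\neq x\in X,\\
&\alpha_{ij}(x) &&\text{for } x\in X \text{ and } 1\le i<j\le n .
\end{aligned}
\end{equation}
These curves are distinguished by their endpoints and their mod $2$ homology classes, and the closed ones are nonseparating. So the list consists of $n(4^g-1)$ simple knots and $\frac{n(n-1)}2\,4^g$ simple arcs. Let $\cA'$ be the subalgebra that they generate.

\begin{lem}\label{lem:handles}
The algebra $\cA'$ contains every simple closed curve in $\Sigma$. It also contains $\alpha_{ij}(w)$ whenever $w\in G$ and $(i,j)\ne(n,n)$.
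\end{lem}

\begin{proof}
Place a tangle of $\cT$ in the middle third of $F_{g,n}\times[0,1]$. We can join its two ends by a strand running just outside $\Sigma$, next to the vertical line through $*$. Or we can prolong its lower end downward along $e_i$ and its upper end upward along $e_j$. These operations define $R$-linear maps $\phi,\phi_{ij}\colon\cT\to\cA(F_{g,n})$. They satisfy $\phi([s])\doteq\kappa(s)$ for a simple loop $s$, and $\phi_{ij}([w])\doteq\alpha_{ij}(w)$ for $w\in G$. The added strands lie over $D$, so a knot in the interior of $\Sigma$ slides past them. Both maps therefore commute with left multiplication by the knots $\kappa(x)$.

Every simple closed curve in $\Sigma$ is $\kappa(s)$ for a lasso $s$. Applying $\phi$ to $[s]\in BX$, and noting that $\phi(1)$ is a scalar, gives $\kappa(s)\in\cA'$.

Similarly, applying $\phi_{ij}$ to $[w]\in BX=BX^{-1}$ shows that it suffices to find in $\cA'$ either all the $\alpha_{ij}(x)$ or all the $\alpha_{ij}(x^{-1})$, for $x\in X$. If $i<j$, then $\alpha_{ij}(x)$ is a generator. If $i>j$, then $\alpha_{ij}(x^{-1})\doteq\alpha_{ji}(x)$, since these are the same simple arc traversed in opposite directions. If $i=j<n$, then relation (2) writes $v_i\alpha_{ii}(x)$ as a combination of $\kappa(x)$ and $\kappa_i(x)$. When $x=1$, these two curves are replaced by the scalars in (3) and (4).
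\end{proof}

\begin{lem}\label{lem:punctures}
The algebra $\cA'$ contains $\alpha_{ij}(w)$ whenever $w\in\pi$ and $(i,j)\neq(n,n)$.
\end{lem}

\begin{proof}
Write $w$ as a word in $G$ and $c_1^{\pm1},\dots,c_{n-1}^{\pm1}$, and use induction on the number of letters $c_k^{\pm1}$. If there are none, Lemma~\ref{lem:handles} applies. Otherwise $w=u\,c_k^{\pm1}u'$ with $k<n$. Cut $\alpha_{ij}(w)$ where this letter turns around $p_k$, and attach the two new ends to $p_k$. Up to a unit, the result is the product $\alpha_{ik}(u)\,\alpha_{kj}(u')$. Joining the two ends on the far side of $p_k$ restores $\alpha_{ij}(w)$, and joining them on the near side gives $\alpha_{ij}(uu')$. So relation (2) yields
\[
\alpha_{ij}(w)\in R\,\alpha_{ij}(uu')+R\,\alpha_{ik}(u)\,\alpha_{kj}(u').
\]
The three words on the right have fewer letters of the kind being counted, and none of the three pairs of indices is $(n,n)$.
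\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:punctures}, $\cA'$ contains every simple arc. It remains to show that it contains every simple closed curve $\gamma$.

For each $k<n$, draw an arc $f_k$ in the interior of $D$ from $p_k$ to $p_n$, keeping these arcs disjoint except at $p_n$. Make $\gamma$ transverse to them, and use induction on the number of intersections. The complement of the $f_k$ is $\Sigma$ with an open collar attached. So if there are no intersections, $\gamma$ is isotopic into $\Sigma$ and Lemma~\ref{lem:handles} applies.

Otherwise $\gamma$ meets some $f_k$. Drag the strand of $\gamma$ nearest to $p_k$ along $f_k$ and across $p_k$. This gives a simple closed curve $\gamma'$ with one intersection fewer. Stopping at $p_k$ instead, and cutting there, gives an arc $\delta$ with no crossings and with both ends at $p_k$. Relation (2) shows that $\gamma\in R\gamma'+R\delta$. Now $\gamma'\in\cA'$ by induction, and $\delta\in\cA'$ by Lemma~\ref{lem:punctures}, since $k<n$. Hence the curves \eqref{eq:gens} generate $\cA(F_{g,n})$.
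\end{proof}

\subsection{Remarks}

The proof works unchanged for $n=1$, where it gives $4^g-1$ knots. The same knots suffice for $n=0$, because every simple closed curve can then be isotoped into $\Sigma$.

Bullock's theorem for a surface of genus $g$ with $m\geq1$ boundary components follows in the same way. Add $m-1$ bands to $\Sigma$, each with its two feet adjacent, and let each contribute a factor $1$ or $c$ to the standard words, where $c$ runs through the band from left to right. For an annulus, Proposition~\ref{prop:words} is immediate from Lemma~\ref{lem:CH}, and the inductive step is as before. Applying $\phi$ then shows that the skein algebra is generated by $2^{2g+m-1}-1$ simple closed curves.

\end{document}
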